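\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\symd}{\mathbin{\triangle}}

\begin{document}

\title{Thin Bases in Regular Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every regular matroid with $k$ disjoint bases has a basis containing at most an $O(1/k)$ fraction of every cocircuit. This extends the recent strong thin tree theorem from graphs to regular matroids. It settles a conjecture of Oveis Gharan and Sahami for regular codes, with the optimal dependence on~$k$. The proof combines thin bases of the pieces in Seymour's decomposition, with a loss that does not depend on the depth of the decomposition, and it yields a polynomial-time algorithm. It applies to all binary matroids without a Fano minor, which is best possible among classes closed under minors, $2$-sums and $3$-sums.
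\end{abstract}

\section{Introduction}

A spanning tree has to cross every cut of a graph, and the theory of thin trees asks how sparingly it can do so. A spanning tree is \emph{$\alpha$-thin} if it contains at most an $\alpha$ fraction of the edges of every cut. Goddyn~\cite{Goddyn} conjectured that, for every $\alpha>0$, sufficiently high edge-connectivity guarantees an $\alpha$-thin spanning tree. The \emph{strong} form of the conjecture asks for $\alpha=O(1/k)$ in $k$-edge-connected graphs.

Much of the interest in this question comes from the asymmetric traveling salesman problem, where thin trees turn fractional solutions into tours~\cite{AGMOS}. The strong form was proved for graphs of bounded genus~\cite{OS}, up to a factor polynomial in $\log\log n$ for all $n$-vertex graphs~\cite{AO}, and for restricted families of cuts~\cite{KO,KOY}. In September 2026, OpenAI proved it in full~\cite{OAI1} and gave a polynomial-time construction~\cite{OAI2}. The present paper carries this theorem over to regular matroids, that is, to all totally unimodular matrices.

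Let $\M$ be a binary matroid on ground set $E$. Its \emph{cocycles} are the disjoint unions of its cocircuits. They form a binary linear code, and for a graphic matroid they are the cuts of the graph. Given weights $x\in\mathbb{Q}_+^E$, we call a set $B\subseteq E$ \emph{$c$-thin} (with respect to $x$) if
\[
  |B\cap D|\le c\cdot x(D)\qquad\text{for every cocycle } D,
\]
where $x(D)=\sum_{e\in D}x_e$. Without a mention of weights, all weights are one. For matroid terminology we refer to Oxley~\cite{Oxley}.

Oveis Gharan and Sahami~\cite{OGS} proposed, in the language of codes, the following generalization of Goddyn's conjecture: for every $\alpha>0$, every binary matroid with sufficiently many disjoint bases has an $\alpha$-thin basis. Some restriction on the matroid is needed, as an elementary example in Section~\ref{secRemarks} shows. The example is a repeated $2$-sum of very simple matroids, so a decomposition into well-behaved pieces is not enough by itself. In this work, we prove the conjecture in its strong form for regular matroids and, more generally, for all binary matroids without the Fano matroid $F_7$ as a minor: $k$ disjoint bases guarantee an $O(1/k)$-thin basis. The order $1/k$ is optimal already for $k$ parallel elements. The theorem of~\cite{OAI1} enters as a black box for the graphic pieces. What we add is the cographic case and, above all, a way to glue the pieces that loses only a constant factor in total.

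\paragraph{Outline}
Section~\ref{secGraphic} collects facts about weighted base packings and treats graphic and cographic matroids. Section~\ref{secRegular} states the decomposition theorem in the form we need. In Section~\ref{secResult}, we prove a lemma on light cocycles in matroids without a Fano minor and derive the main result from it. Section~\ref{secRemarks} contains an application to integer circulations, the matching negative result, and an open question.

\section{Graphic and Cographic Matroids}
\label{secGraphic}

We regard the elements of a binary matroid as (not necessarily distinct) vectors over $\F_2$. We write $\spn{A}$ for the span and $r(A)$ for the rank of a set $A$ of elements. For a linear form $\phi$, we set
\[
  \phi[A]:=\{e\in A \mid \phi(e)=1\}.
\]
The sets $\phi[A]$ are exactly the cocycles of the restriction to $A$. All weights are nonnegative and rational.

For $\sigma>0$ and sets $A,C$ of elements, we say that $A$ is \emph{$\sigma$-strong over $C$} if
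\[
  x(A\setminus A')\ \ge\ \sigma\,\big(r(A\cup C)-r(A'\cup C)\big)\qquad\text{for all } A'\subseteq A,
\]
and that $A$ is \emph{$\sigma$-strong} if this holds for $C=\emptyset$. By Edmonds' base packing theorem~\cite{Edmonds}, a matroid has $k$ disjoint bases if and only if its ground set is $1$-strong for the constant weight $1/k$. Strong sets are the matroid analogue of the strong components of Bencz\'ur and Karger~\cite{BK}. The next lemma is standard in the theory of principal partitions, and its proof is short.

\begin{lemma}
\label{lemStrong}
Let $\sigma>0$.
\begin{itemize}
\item[(a)] If $A$ is $\sigma$-strong, then $A$ is $\sigma$-strong over every set, and every linear form $\phi$ with $\phi[A]\ne\emptyset$ satisfies $x(\phi[A])\ge\sigma$.
\item[(b)] If $C$ is $\sigma$-strong and $A$ is $\sigma$-strong over $C$, then $A\cup C$ is $\sigma$-strong.
\item[(c)] Every set $A$ has a $\sigma$-strong subset $F$ that contains all other $\sigma$-strong subsets of $A$. No element of $A\setminus F$ lies in $\spn{F}$, and $x(A\setminus F)\le\sigma\,(r(A)-r(F))$.
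\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (a) follows from submodularity, and the second from the choice $A'=A\setminus\phi[A]$. For (b), let $X\subseteq A\cup C$ and add the inequalities
\begin{align*}
  \sigma\big(r(A\cup C)-r(X\cup C)\big)&\le x\big(A\setminus(X\cup C)\big),\\
  \sigma\big(r(X\cup C)-r(X)\big)&\le\sigma\big(r(C)-r(C\cap X)\big)\le x(C\setminus X).
\end{align*}
By (a) and (b), unions of $\sigma$-strong sets are $\sigma$-strong, so the set $F$ in (c) exists. By (b), it contains every subset of $A$ that is $\sigma$-strong over $F$. This applies to each single element in $\spn{F}$. It also applies to a set $A_0$ maximizing $x(A_0)-\sigma r(A_0)$ subject to $F\subseteq A_0\subseteq A$. Hence $A_0=F$, which gives $x(A)-\sigma r(A)\le x(F)-\sigma r(F)$.
\end{proof}

For graphic matroids, we rely on the following result.

\begin{theorem}[Strong Thin Tree Theorem~\cite{OAI1,OAI2}]
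\label{thmTree}
There is a constant $C_{\mathrm{tree}}$ such that, for every $k\ge1$, every $k$-edge-connected loopless multigraph has a $(C_{\mathrm{tree}}/k)$-thin spanning tree. Such a tree can be computed in deterministic polynomial time, also if the edge multiplicities are encoded in binary.
\end{theorem}

For cographic matroids, we repeatedly remove the middle edge of a long path of degree-two vertices. This idea is due to Oveis Gharan and Saberi~\cite{OS}, who applied it to the dual of a graph embedded in a surface.

\begin{proposition}
\label{propPieces}
Let $c_0:=\max\{C_{\mathrm{tree}},12\}$. If a binary matroid is graphic, cographic or of rank at most five, and its ground set is $1$-strong for $x$, then it has a basis that is $c_0$-thin with respect to~$x$.
\end{proposition}

\begin{proof}
Every nonempty cocycle has weight at least one. Thus, if the rank is at most five, every basis is $5$-thin.

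In the graphic case, choose a positive integer $k$ such that $kx$ is integral, delete the loops, and replace each edge $e$ by $kx_e$ parallel copies. The connected components keep their vertex sets and are now $k$-edge-connected. It suffices to apply Theorem~\ref{thmTree} to each of them.

Now consider the cographic matroid of a graph $H$. Its cocircuits are the cycles of $H$, and a set is spanning if its complement is a forest. The hypothesis implies that every connected subgraph with $m$ edges and $n$ vertices has weight at least $m-n+1$.

As long as the current graph has a cycle, we proceed as follows. Consider its $2$-core, i.e., its largest subgraph of minimum degree at least two, and let $K$ be a component of the $2$-core. If $K$ is a cycle, let $P:=K$, regarded as a closed path starting at any vertex. Otherwise, $K$ is a subdivision of a multigraph of minimum degree at least three, say with $m$ edges and hence at most $2m/3$ vertices. Then $K$ has weight more than $m/3$, and we let $P$ be the heaviest of the $m$ subdivided edges. In both cases $x(P)\ge1/3$, and the inner vertices of $P$ have degree two in the $2$-core. Choose an edge $b$ that splits $P$ into parts $P_1,b,P_2$ with $x(P_i)+x_b\ge1/6$ for $i=1,2$, and delete $b$. Afterwards no edge of $P$ is in the $2$-core, so no other edge of $P$ will ever be deleted.

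The set $B$ of all deleted edges is spanning. Let $C$ be a cycle of $H$ with $s:=|B\cap C|$. If $s\le1$, then $s\le x(C)$. Otherwise, $C\setminus B$ consists of $s$ paths, possibly without edges. Let $Q$ be one of them, and let $b,b'\in B$ be the two edges of $C$ next to it, where $b$ was deleted first. At the moment when $b$ is chosen, both $b$ and $b'$ are in the $2$-core, and hence so is $Q$. The edge $b'$ is not on the path $P$ from which $b$ is chosen. Therefore $Q$ contains $P_1$ or $P_2$, and $x(Q)+x_b\ge1/6$. Summing over all $Q$ gives $s/6\le2x(C)$. So $B$ is $12$-thin, as is every basis contained in it.
\end{proof}

\section{Regular Matroids}
\label{secRegular}

A matroid is \emph{regular} if it is the column matroid of a totally unimodular matrix. Regular matroids are binary, and they include all graphic and cographic matroids. The \emph{Fano matroid} $F_7$ consists of the seven nonzero vectors of $\F_2^3$. Neither $F_7$ nor its dual $F_7^*$ is a minor of a regular matroid.

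We use minors through their cocycles. For $J\subseteq S\subseteq E$, the cocycles of the minor obtained by contracting $E\setminus S$ and deleting $S\setminus J$ are the sets $K\cap J$, where $K$ is a cocycle contained in $S$. A \emph{triangle} is a circuit with three elements. Every cocycle meets a triangle in zero or two elements.

\subsection{Seymour's Decomposition Theorem}

Let $\M_1,\M_2$ be binary matroids whose ground sets $E_1,E_2$ intersect in a set $T$. Their sum is the binary matroid on $E_1\symd E_2$ whose cycles (disjoint unions of circuits) are the sets $C_1\symd C_2$, where $C_i$ is a cycle of $\M_i$ and $C_1\cap T=C_2\cap T$. It is called
\begin{itemize}
\item a \emph{$1$-sum} if $T=\emptyset$,
\item a \emph{$2$-sum} if $T$ is one element that is a loop or coloop of neither matroid, and $|E_1|,|E_2|\ge3$,
\item a \emph{$3$-sum} if $T$ is a triangle of both matroids that contains a cocircuit of neither, and $|E_1|,|E_2|\ge7$.
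\end{itemize}
It is convenient for us to keep the shared elements instead of deleting them. The decomposition theorem then reads as follows.

\begin{theorem}[Seymour~\cite{Seymour}, see also~{\cite[Thm.~6]{AF}}]
\label{thmSeymour}
Let $\M$ be a binary matroid on $E$ without an $F_7$-minor. Then there are a binary matroid $\widehat{\M}$ without an $F_7$-minor, a rooted tree, and a partition of the ground set of $\widehat{\M}$ into possibly empty sets $R_p$ and $T_p$, indexed by the nodes $p$ of the tree, such that
\begin{itemize}
\item[(i)] $E=\bigcup_pR_p$, and $\M$ is the restriction of $\widehat{\M}$ to $E$,
\item[(ii)] each $T_p$ is empty, a single non-loop element or a triangle, and it is empty for the root,
\item[(iii)] each \emph{piece} $P_p:=R_p\cup T_p\cup\bigcup_{t\text{ child of }p}T_t$ induces a matroid that is graphic, cographic or of rank at most five, and
\item[(iv)] for each node $t$, the span of the pieces in the subtree rooted at $t$ and the span of all other pieces intersect in $\spn{T_t}$.
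\end{itemize}
\end{theorem}

Let us explain how this follows from the cited statements. By~\cite{Seymour}, $\M$ arises by $1$- and $2$-sums, arranged in a tree, from copies of $F_7^*$ and $3$-connected regular matroids. By~\cite[Thm.~6]{AF}, each of the latter is either the rank-five matroid $R_{10}$ or arises by $3$-sums along the edges of a tree whose nodes are graphic or cographic matroids. An element used in a $2$-sum lies in exactly one node of such a tree, so all these trees combine into a single one. We root it, let $T_t$ be the set that the node $t$ shares with its parent, and let $R_t$ be the set of its unshared elements.

Represent the matroid at each node in its own vector space, and for each non-root node $t$ identify the two copies of $\spn{T_t}$. This yields a matroid $\widehat{\M}$ satisfying (ii)--(iv). Its cycle space is generated by the cycles of the pieces, which gives (i). Finally, $\widehat{\M}$ arises by the same sums as $\M$ if we first add a parallel copy of each shared element to one of its two nodes. Since $3$-sums preserve regularity, $\widehat{\M}$ is built by $1$- and $2$-sums from regular matroids and parallel extensions of $F_7^*$. None of these has an $F_7$-minor, and as $F_7$ is $3$-connected, neither has~$\widehat{\M}$.

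We will use (iv) mainly to combine linear forms. If $\phi$ and $\psi$ agree on $T_t$, then some linear form agrees with $\psi$ on the pieces in the subtree of $t$ and with $\phi$ on all other pieces.

\section{Main Result}
\label{secResult}

We are going to choose a thin set at every node of the decomposition and take the union. The danger is a cocycle that runs along a long path of the tree, collects almost no weight on the way, and contains a chosen element at every node. To prevent this, we discard the elements of such cocycles before choosing. The following lemma shows that little is lost by doing so. Apart from the decomposition itself, it is the only place where the Fano matroid plays a role.

\begin{lemma}
\label{lemCover}
Let $\N$ be a binary matroid without an $F_7$-minor, with weights $x$, and let $\eps,\eta>0$. Let $\{f\},G,T_1,\dots,T_s$ be pairwise disjoint sets of elements, where each $T_j$ is a triangle or has at most one element. Suppose that every cocycle meeting $G\cup\{f\}$ has weight at least $\eta$. Call a cocycle $C$ a \emph{passage through $T_j$} if $f\in C$ and $x(C\setminus T_j)<\eps$, and let $Z$ be the set of elements of $G$ that lie in some passage. Then every cocycle $D$ satisfies
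\[
  x(D\cap Z)\ \le\ 288\,\frac{\eps}{\eta}\;x(D).
\]
\end{lemma}

\begin{proof}
Set $\rho:=288\eps/\eta$ and $\gamma:=\eta/32$. We may assume $\rho\le1$, so $\eps\le\gamma$. Cocycles of weight less than $\eta$ avoid $Z$. For all others, we prove the stronger inequality
\begin{equation}
\label{eqCover}
  x(D\cap Z)\le\rho\,\big(x(D)-\eta/2\big).
\end{equation}
Suppose that $D$ has minimum weight among the cocycles of weight at least $\eta$ that violate~\eqref{eqCover}. In particular, $x(D\cap Z)>\rho\,x(D)/2$.

We first select four passages. Take an inclusion-wise minimal family of passages covering $D\cap Z$, and assign to each member a set $T_j$ that it passes through. Each member has a \emph{private} element in $D\cap Z$, which lies in no other member. Each member covers less than $\eps$ of the weight of $D\cap Z$, so the family has more than $144\,x(D)/\eta$ members.

Two members assigned to the same $T_j$ intersect $T_j$ differently, since otherwise their symmetric difference would meet $G$ and have weight less than $2\eps<\eta$. Hence at most four members are assigned to each $T_j$, and more than $36\,x(D)/\eta$ of the sets $T_j$ are used. At most $32\,x(D)/\eta$ of them satisfy $x(D\cap T_j)\ge\gamma$. As $x(D)\ge\eta$, after renumbering there are members $C_1,\dots,C_4$, with private elements $l_1,\dots,l_4$, such that $C_i$ is a passage through $T_i$ and $x(D\cap T_i)<\gamma$.

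Let $X_i$ be the set of elements of $C_i\cap T_i$ of weight at least $\gamma$. Since $x(C_i)\ge\eta$ and $|C_i\cap T_i|\le2$, the set $X_i$ is nonempty and $x(C_i\setminus X_i)<2\gamma$. Moreover, $X_i$ is disjoint from $D$ and from $C_k$ for $k\ne i$. Put
\[
  Y:=\bigcup_{i=1}^4(C_i\setminus X_i),\qquad S:=D\cup C_1\cup\dots\cup C_4,
\]
so that $x(Y)<8\gamma=\eta/4$.

Next, we determine the cocycles $K\subseteq S$. Each of them contains all or none of $X_i$. Indeed, if $|X_i|=2$, then each of $D,C_1,\dots,C_4$ contains both or neither of these two elements. So the third element of the triangle $T_i$ is not in $S$, and $|K\cap X_i|=|K\cap T_i|$ is even.

Thus, taking the symmetric difference of $K$ with suitable $C_i$ yields a cocycle $K'\subseteq D\cup Y$. Together with $K'':=K'\symd D$, it satisfies
\[
  D\subseteq K'\cup K''\qquad\text{and}\qquad x(K')+x(K'')\le x(D)+2x(Y)<x(D)+\eta/2 .
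\]
If both $K'$ and $K''$ had weight at least $\eta$, then both would be lighter than $D$ and would satisfy~\eqref{eqCover}. This would give
\[
  x(D\cap Z)\le\rho\,\big(x(K')+x(K'')-\eta\big)\le\rho\,\big(x(D)-\eta/2\big),
\]
contrary to the choice of $D$. Hence one of $K',K''$ avoids $G\cup\{f\}$, while both avoid all $X_i$.

Finally, pick $a_i\in X_i$ and let $J:=\{f,a_1,\dots,a_4,l_1,\dots,l_4\}$. We have just shown that $K'\cap J$ is either empty or equal to $D\cap J$. So the cocycle space of the minor on $J$, obtained by contracting the complement of $S$ and deleting $S\setminus J$, is generated by $C_1\cap J,\dots,C_4\cap J$ and $D\cap J$. Writing $u_1,\dots,u_4,z$ for the corresponding unit vectors, this minor is represented by
\[
  a_i=u_i,\qquad l_i=u_i+z,\qquad f=u_1+u_2+u_3+u_4+\beta z
\]
for some $\beta\in\F_2$. Contracting $a_4$ and $f$ imposes $u_4=0$ and $u_3=u_1+u_2+\beta z$. The remaining seven elements become
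\[
  u_1,\quad u_2,\quad u_1+u_2,\quad z,\quad u_1+z,\quad u_2+z,\quad u_1+u_2+z
\]
in some order. This is an $F_7$-minor, a contradiction.
\end{proof}

We now set up the construction. Let $\M$ be a binary matroid without an $F_7$-minor whose ground set $E$ is $1$-strong for $x$. Fix a decomposition as in Theorem~\ref{thmSeymour}, and let
\[
  \eta:=1/10,\qquad \eps:=10^{-5}.
\]
For a node $p$, let $E_p$ be the union of the sets $R_q$ over the subtree rooted at $p$, and let $F_p$ be the largest $\frac14$-strong subset of $E_p$. By Lemma~\ref{lemStrong}(c), we have $F_t\subseteq F_p$ for every child $t$ of $p$. Define
\[
  F_p^-:=\bigcup_{t\text{ child of }p}F_t,\qquad G_p:=F_p\setminus F_p^- .
\]
Since $F_p=E$ for the root, the sets $G_p$ partition $E$. The node $p$ will choose its elements from $G_p$. The next lemma says that a subtree leaves little to its ancestors.

\begin{lemma}
\label{lemCore}
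For every node $t$, the following holds.
\begin{itemize}
\item[(a)] We have $E_t\subseteq\spn{F_t\cup T_t}$ and $x(E_t\setminus F_t)\le1/2$.
\item[(b)] At most two proper ancestors $p$ of $t$ satisfy $G_p\cap E_t\ne\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be the union of the pieces outside the subtree of $t$. By Theorem~\ref{thmSeymour}(iv),
\[
  d:=r(E_t\cup T_t)-r(F_t\cup T_t)=r(E_t\cup O)-r(F_t\cup O).
\]
The set $E$ is $1$-strong over $O$, and $E\setminus E_t\subseteq O$. Together with Lemma~\ref{lemStrong}(c) and $r(T_t)\le2$, this yields
\[
  d\ \le\ x(E_t\setminus F_t)\ \le\ \tfrac14\big(r(E_t)-r(F_t)\big)\ \le\ \tfrac14(d+2).
\]
Hence $d=0$ and $r(E_t)-r(F_t)\le2$, and (a) follows.

For (b), let $e\in G_p\cap E_t$, and let $t'$ be the child of $p$ whose subtree contains $t$. Then $e\in E_{t'}\setminus F_{t'}$, so $e\notin\spn{F_{t'}}$ by Lemma~\ref{lemStrong}(c). Thus $\spn{F_p}\cap\spn{E_t}$ strictly contains $\spn{F_{t'}}\cap\spn{E_t}$. Along the path from $t$ to the root, these subspaces grow from $\spn{F_t}$ to $\spn{E_t}$, so there are at most two strict increases.
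\end{proof}

To define the discarded elements, we summarize each subtree by weights on its set $T_t$, as is customary in optimization over $3$-sums (see, e.g., \cite{Truemper}). We extend $x$ to $T_t$ in such a way that every linear form $\phi$ satisfies
\begin{equation}
\label{eqWeights}
  x(\phi[T_t])=\min\big\{x(\psi[E_t]) \mid \psi\text{ a linear form that agrees with }\phi\text{ on }T_t\big\}.
\end{equation}
This is clearly possible if $|T_t|\le1$. If $T_t=\{a,b,c\}$, the right-hand side takes values $\lambda_{ab},\lambda_{ac},\lambda_{bc}$ on the three nonempty possibilities for $\phi[T_t]$. These values obey the triangle inequality, because linear forms can be added. So $x_a:=(\lambda_{ab}+\lambda_{ac}-\lambda_{bc})/2$ and the analogous values $x_b,x_c$ are nonnegative, and they satisfy~\eqref{eqWeights}. By Theorem~\ref{thmSeymour}(iv), the minimum in~\eqref{eqWeights} is attained by a form that agrees with $\phi$ on all pieces outside the subtree of $t$. We call an element of $T_t$ \emph{heavy} if its weight is at least~$\eta$.

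Let $p$ be a node with $G_p\ne\emptyset$. Among the descendants $q$ of $p$ with $E_q\cap G_p=\emptyset$, let $Q_p$ be the set of topmost ones. Their subtrees are disjoint. Replacing each of them by its summary gives the set
\[
  A_p:=\Big(E_p\setminus\bigcup_{q\in Q_p}E_q\Big)\cup\bigcup_{q\in Q_p}T_q\ \supseteq\ G_p .
\]
Let $Z_p$ be the union of the sets $\phi[G_p]$ over all linear forms $\phi$ such that
\begin{equation}
\label{eqDiscard}
  \phi[T_p]\text{ contains a heavy element,}\quad\text{and}\quad x(\phi[A_p\setminus T_q])<\eps\ \text{ for some }q\in Q_p .
\end{equation}
If $G_p=\emptyset$, let $Z_p:=\emptyset$.

\begin{lemma}
\label{lemDiscard}
For every node $p$, the set $G_p\setminus Z_p$ is $\frac18$-strong over $F_p^-$, and $(G_p\setminus Z_p)\cup F_p^-$ spans~$F_p$.
\end{lemma}

\begin{proof}
We may assume $G_p\ne\emptyset$. For each heavy $f\in T_p$, we apply Lemma~\ref{lemCover} to the restriction of $\widehat{\M}$ to $A_p\cup\{f\}$, with $G=G_p$, with the sets $T_q$ for $q\in Q_p$, and with the weight of $f$ replaced by zero.

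To verify the hypothesis, let $\phi$ be a linear form. Using~\eqref{eqWeights} at each $q\in Q_p$, we find a form $\psi$ that agrees with $\phi$ on $A_p\cup T_p$ and satisfies $x(\psi[E_p])=x(\phi[A_p])$. If $\phi[G_p]\ne\emptyset$, this weight is at least $1/4>\eta$, since $F_p$ is $\frac14$-strong. If $\phi(f)=1$, it is at least $\eta$ by~\eqref{eqWeights} at $p$, since $f$ is heavy. So Lemma~\ref{lemCover} applies.

The set $Z_p$ is the union of the at most three resulting sets $Z$. If $\phi[F_p]\neq\emptyset$, then $x(\phi[F_p])\ge1/4$, so~\eqref{eqWeights} and Lemma~\ref{lemCore}(a) give
\[
  x(\phi[A_p])\le x(\phi[E_p])\le x(\phi[F_p])+\tfrac12\le3\,x(\phi[F_p]).
\]
Therefore
\begin{equation}
\label{eqHalf}
  x(\phi[Z_p])\ \le\ 3\cdot288\,\frac{\eps}{\eta}\cdot3\,x(\phi[F_p])\ \le\ \tfrac12\,x(\phi[F_p]).
\end{equation}
This also holds, trivially, if $\phi[F_p]=\emptyset$.

Now let $A'\subseteq G_p\setminus Z_p$, and let $D\subseteq G_p\setminus A'$ be the set of elements of $F_p$ outside $\spn{A'\cup F_p^-}$. A uniformly random linear form vanishing on $A'\cup F_p^-$ takes the value one with probability $1/2$ on each element of $D$, and it vanishes on $F_p\setminus D$. Averaging~\eqref{eqHalf} thus gives $x(D\cap Z_p)\le x(D)/2$. Since $F_p$ is $\frac14$-strong, we obtain
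\[
  x\big((G_p\setminus Z_p)\setminus A'\big)\ \ge\ \tfrac12\,x(D)\ \ge\ \tfrac18\big(r(F_p)-r(A'\cup F_p^-)\big).
\]
This implies the first claim, and the choice $A'=G_p\setminus Z_p$ gives the second.
\end{proof}

Next, we make the choice at a single node. Given a linear form $\phi$, we call a node $t$ \emph{active} if $\phi[F_t]\ne\emptyset$, and we denote by $d_p(\phi)$ the number of active children of $p$.

\begin{lemma}
\label{lemLocal}
For every node $p$, there is a set $B_p\subseteq G_p\setminus Z_p$ such that $B_p\cup F_p^-$ spans $F_p$ and every linear form $\phi$ satisfies
\[
  |\phi[B_p]|\ \le\ 8c_0\,x(\phi[G_p])+9c_0\,d_p(\phi).
\]
\end{lemma}

\begin{proof}
We move each $e\in G_p\setminus Z_p$ into the piece $P_p$. If $e\in R_p$, let $\bar e$ be a copy of $e$. Otherwise, $e\in E_t\setminus F_t$ for a child $t$ of $p$. Then $e$ lies in $\spn{F_t\cup T_t}$ but not in $\spn{F_t}$, and the nonzero vectors of $\spn{T_t}$ are the elements of $T_t$. So we can let $\bar e$ be a copy of an element of $T_t$ with $e+\bar e\in\spn{F_t}$.

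Let $S$ consist of the elements of $T_t$ that lie in $\spn{F_t}$, for all children $t$ of $p$. We claim that
\begin{equation}
\label{eqGuts}
  \spn{P_p}\cap\spn{F_p^-}=\spn{S}.
\end{equation}
The inclusion ``$\supseteq$'' is clear. If $w=\sum_tw_t\in\spn{P_p}$ with $w_t\in\spn{F_t}$, then each $w_t$ is also spanned by the pieces outside the subtree of $t$. By Theorem~\ref{thmSeymour}(iv), it lies in $\spn{T_t}$, so it is zero or an element of $S$. This proves~\eqref{eqGuts}.

Let $\N$ be the matroid formed by the elements of $S$, each with weight $1$, and the elements $\bar e$, each with weight $8x_e$. The set $S$ is $1$-strong for these weights. By~\eqref{eqGuts}, the rank of a set of elements $\bar e$ modulo $\spn{S}$ equals the rank of the corresponding elements $e$ modulo $\spn{F_p^-}$. So the set of all $\bar e$ is $1$-strong over $S$ by Lemma~\ref{lemDiscard}, and the ground set of $\N$ is $1$-strong by Lemma~\ref{lemStrong}(b).

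The matroid $\N$ arises from the piece $P_p$ by adding parallel elements and deleting elements. By Proposition~\ref{propPieces}, it has a $c_0$-thin basis $\bar B$. Let $B_p:=\{e\mid\bar e\in\bar B\}$. Then $B_p\cup F_p^-$ spans $G_p\setminus Z_p$, and hence $F_p$ by Lemma~\ref{lemDiscard}.

Now fix $\phi$. If a child $t$ is not active, then $\phi$ vanishes on $S\cap T_t$, and $\phi(\bar e)=\phi(e)$ for all $e\in E_t\cap(G_p\setminus Z_p)$. If $t$ is active, then the elements of $\N$ that come from $E_t$ or from $S\cap T_t$ have total weight at most $8\cdot\frac12+3=7$ by Lemma~\ref{lemCore}(a). Moreover, $|B_p\cap E_t|\le r(T_t)\le2$, because $\bar B$ is independent. Consequently,
\[
  |\phi[B_p]|\ \le\ |\phi[\bar B]|+2d_p(\phi)\ \le\ c_0\big(8\,x(\phi[G_p])+7d_p(\phi)\big)+2d_p(\phi).
  \qedhere
\]
\end{proof}

Fix sets $B_p$ as in Lemma~\ref{lemLocal}. Because they avoid the sets $Z_p$, a cocycle cannot meet many of them along a path on which it is light.

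\begin{lemma}
\label{lemPath}
Let $p_1,\dots,p_k,q$ be a downward path in the tree, and let $\phi$ be a linear form with $x(\phi[E_{p_1}\setminus E_q])<\eps$. Then $\phi[B_{p_i}]\ne\emptyset$ holds for at most five indices $i$.
\end{lemma}

\begin{proof}
Call a node $p\in\{p_1,\dots,p_k\}$ \emph{hit} if $\phi[B_p]\ne\emptyset$, and \emph{cheap} if $\phi[T_p]$ contains no heavy element.

Let $p$ be hit and not cheap, and suppose that $G_p\cap E_q=\emptyset$. Then $q$ lies in the subtree of some $q'\in Q_p$, and~\eqref{eqWeights} gives
\[
  x(\phi[A_p\setminus T_{q'}])\le x(\phi[E_p\setminus E_{q'}])<\eps .
\]
So $\phi$ satisfies~\eqref{eqDiscard}, and $\phi[G_p]\subseteq Z_p$. This is impossible, since $p$ is hit and $B_p\subseteq G_p\setminus Z_p$. Hence $G_p\cap E_q\ne\emptyset$. By Lemma~\ref{lemCore}(b), at most two nodes are hit and not cheap.

If there are cheap nodes, let $t$ be the lowest one. Then $x(\phi[T_t])<2\eta$. By~\eqref{eqWeights}, some form $\psi$ agrees with $\phi$ on $E\setminus E_t$ and satisfies $x(\psi[E_t])<2\eta$. For every node $p$ of the path above $t$, we get $x(\psi[E_p])<\eps+2\eta<1/4$. Thus $\psi$ vanishes on $F_p$, and so $\phi[G_p]\subseteq E_t$. By Lemma~\ref{lemCore}(b), at most two of these nodes are hit. Together with $t$ itself, at most three cheap nodes are hit.
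\end{proof}

It remains to add up the contributions of all nodes.

\begin{theorem}
\label{thmMain}
There is a constant $c$ with the following property. Let $\M$ be a regular matroid or, more generally, a binary matroid without an $F_7$-minor. If the ground set of $\M$ is $1$-strong for weights $x$, then $\M$ has a basis that is $c$-thin with respect to $x$. In particular, if $\M$ has $k$ disjoint bases, then it has a basis $B$ with
\[
  |B\cap D|\le\frac{c}{k}\,|D|\qquad\text{for every cocycle }D.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemLocal} and induction from the leaves, the sets $B_q$ in the subtree of $p$ together span $F_p$. Thus $B:=\bigcup_pB_p$ spans $E$, and it suffices to show that $B$ is $c$-thin.

Let $\phi$ be a linear form with $\phi[E]\ne\emptyset$, and write $w:=x(\phi[E])$ and $d_p:=d_p(\phi)$. The active nodes form a subtree containing the root. Let $\ell$ be the number of active nodes $t$ with $d_t=0$. Their sets $F_t$ are pairwise disjoint and satisfy $x(\phi[F_t])\ge1/4$, so $\ell\le4w$. As in any rooted tree with $\ell$ leaves, fewer than $\ell$ nodes have $d_p\ge2$, and the sum of $d_p$ over these nodes is at most $2\ell$.

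Let $u$ be the number of nodes with $d_p=1$ and $\phi[B_p]\ne\emptyset$. We sum the bound of Lemma~\ref{lemLocal} over all nodes with $\phi[B_p]\ne\emptyset$. Since the sets $G_p$ are disjoint, we obtain
\begin{equation}
\label{eqTotal}
  |\phi[B]|\ \le\ 8c_0\,w+9c_0\,(2\ell+u).
\end{equation}

To bound $u$, assign to each node $p$ with $d_p=1$ the load $x(\phi[E_p\setminus E_t])$, where $t$ is its active child. The set $E_p\setminus E_t$ consists of $R_p$ and the sets $E_{t'}$ of the inactive children $t'$ of $p$. These sets are disjoint for distinct $p$, so the total load is at most $w$. The nodes with $d_p=1$ form at most $2\ell$ maximal downward paths, since each such path ends directly above a different active node with $d_p\ne1$.

Walk down each of these paths while adding up the loads. Whenever the sum becomes at least $\eps$, remove the current node and reset the sum to zero. This removes at most $w/\eps$ nodes in total and leaves at most $2\ell+w/\eps$ paths, each of total load less than $\eps$. If $p_1,\dots,p_k$ is such a path and $q$ is the active child of $p_k$, then its total load equals $x(\phi[E_{p_1}\setminus E_q])$. So Lemma~\ref{lemPath} gives
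\[
  u\ \le\ 5\,(2\ell+w/\eps)+w/\eps .
\]
Hence $2\ell+u\le(48+6/\eps)\,w$, and~\eqref{eqTotal} proves the theorem with $c=6\cdot10^6\,c_0$.
\end{proof}

We made no attempt to optimize the constant. Given a representation of $\M$ over $\F_2$ and the weights $x$, the construction can be carried out in polynomial time. For computing the decomposition, see~\cite{Truemper,DK}. The set $F_p$ is the largest maximizer of $x(A)-r(A)/4$ over $A\subseteq E_p$, so it is found by submodular function minimization.

The weights in~\eqref{eqWeights} ask for a cheapest linear form with prescribed values on $T_t$. Two forms that satisfy~\eqref{eqDiscard} for the same $q$ and agree on $T_q$ also agree on $G_p$, because their sum has weight less than $2\eps$ on $A_p$. So $Z_p$ is determined by cheapest forms with prescribed values on $T_p$ and $T_q$, a bounded number for each $q$. All these minima can be computed by dynamic programming along the tree. A single step asks for a cheapest cocycle of one piece with at most six prescribed values. If the piece has rank at most five, we enumerate its cocycles. Otherwise it is regular, and for each signing of the prescribed values we minimize a weighted $\ell_1$-norm over the row space of a totally unimodular matrix, which is a linear program with an integral optimum. Finally, the proof of Proposition~\ref{propPieces} is algorithmic by Theorem~\ref{thmTree}.

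\section{Concluding Remarks}
\label{secRemarks}

The passage from thin trees to tours in~\cite{AGMOS,OS} uses only total unimodularity and averaging. With Theorem~\ref{thmMain}, it therefore extends to all totally unimodular matrices. For the incidence matrix of a digraph, the following statement amounts to the constant integrality gap of the asymmetric traveling salesman problem, first proved by Svensson, Tarnawski and V\'egh~\cite{STV}.

\begin{corollary}
Let $A$ be a totally unimodular matrix with column set $E$, and let $x\in\mathbb{Q}_+^E$ satisfy $Ax=0$ and dominate a convex combination of characteristic vectors of column bases. Then for all costs $g\in\mathbb{Q}_+^E$ there is $z\in\mathbb{Z}_+^E$ with $Az=0$ and $g^{\intercal}z\le12c\,g^{\intercal}x$ whose support contains a column basis.
\end{corollary}

\begin{proof}
Choose a positive integer $k$ with $kx$ integral, and replace each column $e$ by $kx_e$ parallel copies. The new ground set is $1$-strong for the constant weight $1/k$. Suppose that we have found at most $k/(8c)$ disjoint $(2c/k)$-thin bases in it. By averaging over linear forms as in Lemma~\ref{lemDiscard}, each of them contains at most a $4c/k$ fraction of the complement of every flat. So the unused elements contain at least half of every such complement. They are therefore spanning and $1$-strong for the weight $2/k$, and Theorem~\ref{thmMain} gives one more $(2c/k)$-thin basis among them. We end with more than $k/(8c)$ disjoint bases. The cheapest one yields a column basis $B$ that is $2c$-thin with respect to $x$ and has $g(B)\le8c\,g^{\intercal}x$.

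Let $\chi$ be the characteristic vector of $B$. By Farkas' lemma and total unimodularity, the system $Az=0$, $\chi\le z\le\chi+4cx$ is feasible if $|B\cap D^+|\le4c\,x(D^-)$ holds for every signed cocircuit $D=D^+\cup D^-$. This is the case, since $Ax=0$ gives $x(D)=2x(D^-)$. Hence the minimum of $g^{\intercal}z$ subject to $Az=0$ and $z\ge\chi$ is at most $12c\,g^{\intercal}x$, and it is attained at an integral point.
\end{proof}

One may ask whether other small matroids could be admitted as pieces in Theorem~\ref{thmSeymour}. The Fano matroid cannot.

\begin{proposition}
\label{propFano}
Let $\mathcal{C}$ be a class of binary matroids that contains $F_7$ and is closed under isomorphism, minors, $2$-sums and $3$-sums. For all $k\ge2$ and $\alpha<1$, some matroid in $\mathcal{C}$ has $k$ disjoint bases but no $\alpha$-thin basis.
\end{proposition}

\begin{proof}
Three parallel elements form a minor of $F_7$, so we can add parallel elements by $2$-sums. The \emph{binary spike} $\Sigma_n$ consists of a tip $z$ and the vectors $a_i,\ a_i+z$ for $i=1,\dots,n$, where $z,a_1,\dots,a_{n-1}$ are independent and $a_n=a_1+\dots+a_{n-1}$. We have $\Sigma_3=F_7$, and $\Sigma_{n+1}$ is the $3$-sum, along $\{z,a_n,a_n+z\}$, of $\Sigma_n$ and a copy of $\Sigma_3$ with a doubled tip. So $\Sigma_n\in\mathcal{C}$ for all $n\ge3$.

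Consider the complete $k$-ary tree of depth $d$. Take independent vectors $u_v$ for the leaves and $z_v$ for the inner nodes, and for each inner node $v$ let $u_v$ be the sum of $u_t$ over its children $t$. Let $\M$ consist of $k$ copies of $u_v$ for each leaf $v$, and of the vector $z_v+u_t$ for each tree edge from a node $v$ to a child $t$. For each inner node $v$, the vectors $u_v$, $u_t$ and $z_v+u_t$, with $t$ ranging over the children of $v$, form a restriction of $\Sigma_{k+1}$. The matroid $\M$ arises from these restrictions by $2$-sums, parallel extensions and one deletion, so $\M\in\mathcal{C}$.

For each $j\le k$, the $j$-th copies at all leaves and the $j$-th edges below all inner nodes form a basis, and these $k$ bases are disjoint. The edges below an inner node form a cocycle, so every basis contains one of them. Hence every basis contains all $d$ edges of a path from the root to some leaf $v$. These edges and the $k$ copies of $u_v$ form a cocycle, of which the basis contains at least a fraction $d/(d+k)$. This exceeds $\alpha$ for large $d$.
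\end{proof}

Theorem~\ref{thmMain} and Proposition~\ref{propFano} decide the conjecture of Oveis Gharan and Sahami for every class of binary matroids that is closed under minors, $2$-sums and $3$-sums: it holds if and only if the class does not contain $F_7$, and then it holds in the strong form. For classes that are only closed under minors, we do not know the answer. The obstruction above needs spikes of unbounded rank, and the minor found in the proof of Lemma~\ref{lemCover} is a restriction of a spike as well. This leads to the following question.

\medskip
\begin{center}
\parbox{0.9\textwidth}{\textit{For fixed $n$, does every binary matroid with $k$ disjoint bases and no $\Sigma_n$-minor have an $O(1/k)$-thin basis?}}
\end{center}
\medskip

\noindent
Theorem~\ref{thmMain} is the case $n=3$.

\end{document}
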